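\documentclass{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ff}{\mathsf f}
\newcommand{\gf}{\mathsf g}
\newcommand{\tow}{\operatorname{tow}}

\begin{document}

\title[Bistability under non-degenerate noise]{Bistability Can Survive Non-Degenerate Noise in One Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar autonomous stochastic reaction-diffusion equation on the real line, with globally Lipschitz coefficients and uniformly non-degenerate space-time white noise, can have two phases. Given a bistable reaction term and a bounded range of values, we construct coefficients that agree on this range with the bistable equation with additive noise. The resulting equation has two mutually singular, spatially homogeneous invariant measures at every noise amplitude and in every constant external field. For small noise and field they concentrate near the two stable states, including the state that the deterministic travelling wave invades. The proof is a multiscale analysis in which sparse near-critical populations of one sign enclose the droplets of the other sign.
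\end{abstract}

\maketitle

\section{Introduction}

The reaction-diffusion equation
\begin{equation}\label{rde}
\partial_t v=\partial_{xx}^2v+f(v),\qquad t>0,\ x\in\R,
\end{equation}
is called bistable if $f$ is locally Lipschitz and, for some $a\in(0,1)$,
\begin{equation}\tag{\bf A1}
f>0\ \text{ on }(-\infty,0)\cup(a,1),\qquad f<0\ \text{ on }(0,a)\cup(1,\infty).
\end{equation}
The standard example is the Nagumo nonlinearity $f(v)=v(1-v)(v-a)$. Under mild further assumptions a stable travelling wave connects the states $0$ and $1$ \cite{FM}. Unless $\int_0^1f=0$, one of the two states invades the other.

\medskip\noindent
Kr\"uger and Stannat \cite{KS} perturbed \eqref{rde} by small additive noise and decomposed the solution, on a fixed time interval, into a randomly shifted wave and Gaussian fluctuations. Their noise has finite trace, which, as they point out, rules out translation invariance. Hamster and Hupkes \cite{HH1,HH2} treated translation invariant noise and reached exponentially long times, using a noise coefficient that vanishes at both end states. In either setting the two states are left undisturbed far from the front. If the noise acts everywhere and never vanishes, an all-time theory must first answer a more basic question: do two distinct states still exist?

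\medskip\noindent
The expected answer is no. Droplets of either state are created at a positive rate. A droplet is bounded by two fronts, so droplets of the favoured state grow at the wave speed. If neither state is favoured, the fronts diffuse, and again the initial state is forgotten. For attractive nearest neighbour spin systems on $\mathbb Z$ with positive rates, ergodicity is a theorem of Gray \cite{Gr}. G\'acs \cite{Ga} showed that it fails for general one-dimensional cellular automata, by means of a very large alphabet and a rule that simulates itself. A scalar parabolic equation is local and order preserving, so it appears to be on Gray's side of this divide.

\medskip\noindent
The known results for equations on the line point the same way. Existence of invariant measures was studied in \cite{EH,AM}. Shang, Zhai and Zhang \cite{SZZ} prove uniqueness results for multiplicative white noise and strictly decreasing drift. For additive white noise and a coercive potential, Bignamini, De Vecchi and Villanueva Mariz \cite{BDV} show that the reversible measure is unique when the diffusion operator has short range, and they obtain non-uniqueness for long-range operators. Several invariant measures can also coexist when the noise vanishes at an absorbing state \cite{KKMS}.

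\medskip\noindent
The purpose of this paper is to show that the expected answer is false in general. We study
\begin{equation}\label{main}
du=\big(\partial_{xx}^2u+\ff(u)+h\big)\,dt+\big(\eps+\gf(u)\big)\,dW,\qquad x\in\R,
\end{equation}
where $W$ is space-time white noise, $\eps>0$ and $h\in\R$. Given $f$ and $R$, we construct globally Lipschitz functions $\ff$ and $\gf\ge0$ with
\[
\ff=f,\qquad \gf=0\qquad\text{on }[-R,R].
\]
Our main result, Theorem \ref{thm}, states that for \emph{every} $\eps>0$ and \emph{every} $h$ equation \eqref{main} has two stationary solutions $u^0,u^1$ with mutually singular laws. If $\eps+|h|$ is small, then $u^i(t,x)$ is close to $i$ with high probability. This holds whatever the direction of the deterministic wave. To our knowledge it is the first example of phase coexistence for a scalar stochastic heat equation on the line with autonomous Lipschitz coefficients and uniformly non-degenerate white noise.

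\medskip\noindent
The mechanism is the following. At each of a rapidly increasing sequence of amplitudes $\pm K_n$, the equation mimics a population that is only just supercritical. Such a population survives, but it occupies a small fraction of space-time. These fractions are summable in $n$, so the solution remains finite. In the phase $u^1$ all positive populations are present. The noise occasionally creates a population at amplitude $-K_n$, which then spreads. It cannot cross a strand of the population at amplitude $K_{n+1}$, however, and these strands meet and enclose it. In the same way the lowest level encloses the droplets of the state $0$.

\medskip\noindent
The idea of protecting information by a hierarchy of scales goes back to work such as \cite{Ga,BK}. Here there is no computation and no majority vote, and the hierarchy has to be produced by two functions of one real variable. The main difficulty is to make a surviving population sparse with \emph{quantitative} bounds. These are needed because uniformly non-degenerate noise limits how far apart consecutive scales can be. We use the self-duality of Wright-Fisher diffusions with selection \cite{AS}, in an approximate form; see \cite{HT} for its analogue with branching noise. We combine it with a finite-size version of the argument of Bezuidenhout and Grimmett \cite{BG}. Block constructions for stochastic partial differential equations were used earlier in \cite{MT}.

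\medskip\noindent
Our drift is not dissipative at infinity, and our noise is additive only on part of the range of values. We do not decide whether two phases can coexist when the drift is dissipative. Section \ref{s2} collects general tools, Section \ref{s3} constructs the sparse populations, and Section \ref{s4} contains the multiscale analysis.

\section{Stochastic Reaction-Diffusion Equations with White Noise}\label{s2}

\subsection{Realisation and comparison}
Let $b,\sigma$ be Lipschitz. A solution of
\begin{equation}\label{gen}
du=(u_{xx}+b(u))\,dt+\sigma(u)\,dW
\end{equation}
in a space-time rectangle is an adapted continuous random field that satisfies \eqref{gen} against compactly supported test functions. A \emph{Dirichlet solution} has zero boundary values. On circles, and on intervals with Dirichlet conditions, \eqref{gen} is well posed for bounded measurable initial data and has the strong Markov property \cite{Wa}. On the line we use the state space $C_{\rm tem}$ of continuous functions that are $O(e^{\gamma|x|})$ for every $\gamma>0$. Equation \eqref{gen} is well posed in $C_{\rm tem}$, and every solution with continuous paths in $C_{\rm tem}$ is the mild solution \cite{Sh}.

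We use the comparison principle \cite{DP,Sh} in its local form. Let $u_1,u_2$ be solutions in a rectangle with the same noise and the same $\sigma$, and with Lipschitz drifts $b_1\ge b_2$ that may depend on $(t,x)$. If $u_1\ge u_2$ on the parabolic boundary up to a stopping time, then $u_1\ge u_2$ up to that time. Indeed, $u_1-u_2$ solves a linear equation with bounded predictable coefficients, in which $b_1-b_2$ and the boundary values are non-negative sources.

We write $D(r)=[-r,r]^2$ for squares in the $(t,x)$-plane, $\lb\cdot,\cdot\rb$ for the $L^2$ product in space, and $P_t$ for the heat semigroup of the domain at hand. Unless stated otherwise, $c,C>0$ are absolute constants.

\begin{lemma}\label{fkg}
Let $\sigma\ge0$. Any two increasing events of finitely many Dirichlet solutions, with deterministic initial data and a common noise, are positively correlated. The same holds for decreasing events.
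\end{lemma}

\begin{proof}
We argue as in \cite{Ba}. Adding a non-negative step function $k$ to the noise adds the drift $k\sigma(u)\ge0$, and so raises every solution. Hence the conditional probability of an increasing event, given the noise increments over finitely many disjoint cells, is an increasing function of these independent variables. Apply Harris' inequality, refine the cells and use martingale convergence.
\end{proof}

\begin{lemma}\label{hol}
Let $r\ge1$ and let $u$ solve \eqref{gen} in $D(r+1)$ up to a stopping time $\tau$, with $|u|,|b(u)|,|\sigma(u)|\le M$ before $\tau$. Then
\[
E\big[\|u\|_{C^{1/8}(D(r))};\ \tau\ge r+1\big]\le C_rM .
\]
Moreover, every function $y$ on $D(r)$ satisfies
\begin{equation}\label{interp}
\sup|y|\le C\,\|y\|_{L^1}^{1/17}\,\|y\|_{C^{1/8}}^{16/17}.
\end{equation}
\end{lemma}

\begin{proof}
Convolve the drift and noise terms, restricted to $D(r+1)\cap\{t\le\tau\}$, with the heat kernel of the line. The result obeys the stated bound on $D(r+1)$ by Kolmogorov's criterion. Its difference from $u$ is caloric before $\tau$, so interior estimates apply. For \eqref{interp}, put $S=\sup|y|$ and note that $|y|\ge S/2$ on a set of area at least $c(S/\|y\|_{C^{1/8}})^{16}$.
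\end{proof}

\subsection{Barriers}
On a circle of length at least one, let $z$ be the stationary solution of $dz=(z_{xx}-z+h)\,dt+\eps\,dW$, extended periodically. The Borell-TIS inequality gives, uniformly in the length of the circle,
\begin{equation}\label{ou}
P\Big[\sup_{D(r)}|z|>|h|+\eps H\Big]\le Cr^2e^{-cH^2},\qquad r\ge1,\ H\ge0 .
\end{equation}

\begin{lemma}\label{bar}
Let $u$ be a continuous solution of \eqref{gen} with drift $b+h$ in a closed rectangle $Q$, and let $H>0$. The following statements hold almost surely on the event that $|z|\le H$ on $Q$.
\begin{enumerate}
\item[(a)] Suppose that $\sigma=\eps$ and $b<-H$ on $[A-H,A+3H]$. Then every point of $Q$ with $u\ge A+2H$ is joined to the parabolic boundary by a curve in $Q$ on which $u>A-H$. The same holds if $Q$ is a time interval times the circle.
\item[(b)] Let $Q=[-T,T]\times[-X,X]$, $0<\kappa\le1$ and $M\ge A$. Suppose that $u\le M$ on $Q$, and that $\sigma(u)=\eps$ and $b(u)\le-3H-\kappa(u-A)$ for $u\in[A-2H,M+H]$. Then
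\[
u(t,x)\le A+H+(M+2H-A)\big(e^{-\kappa(t+T)}+2e^{-\sqrt\kappa(X-|x|)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=u-z$. By locality of the stochastic integral, $w_t-w_{xx}=b(u)+z$ on every open set on which $\sigma(u)=\eps$. The right-hand side is H\"older continuous, so the equation holds classically there.

(a) The given point has $w\ge A+H$. Let $\mathcal C$ be its component in the relatively open set $Q\cap\{w>A\}$. If $\mathcal C$ meets the parabolic boundary, we are done. Otherwise take a point of smallest time in the compact set $\mathcal C\cap\{w\ge A+H\}$. At this point $w=A+H$, $w_t\ge0$ and $w_{xx}\le0$. This contradicts $b(u)+z<0$.

(b) Let $\psi=A+(M+2H-A)(e^{-\kappa(t+T)}+e^{\sqrt\kappa(x-X)}+e^{-\sqrt\kappa(x+X)})$. Then $\psi>w$ on the parabolic boundary, and $\psi_t-\psi_{xx}=-\kappa(\psi-A)$. At a first contact point we would have $u\in[\psi-H,M]$. There
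\[
w_t-w_{xx}\le-2H-\kappa(\psi-H-A)<\psi_t-\psi_{xx},
\]
which is impossible.
\end{proof}

\section{Sparse Populations near Criticality}\label{s3}

For $\mu\in[0,\frac12]$ let $F_\mu(v)=\frac12v(1-v)-\mu v$. A \emph{$(\mu,\eta)$-equation} is an equation $dv=(v_{xx}+F(v))\,dt+G(v)\,dW$ with Lipschitz coefficients on $[0,1]$ such that $G\ge0$ and
\[
F(0)=G(0)=G(1)=0,\qquad F(1)\le0,\qquad |F-F_\mu|\le\eta,\qquad |G^2-v(1-v)|\le\eta .
\]
We always assume that $\eta$ is small. None of our estimates depends on the Lipschitz constants. An admissible noise coefficient for $\eta=3/\lambda$ is
\[
G_\lambda(v)=\min\big\{\sqrt{v(1-v)},\ \lambda^{1/2}\big(\min(v,1-v)-1/\lambda\big)_+\big\}.
\]
It has Lipschitz constant $\lambda^{1/2}$ and equals $\sqrt{v(1-v)}$ on $[3/\lambda,1-3/\lambda]$.

Dirichlet solutions and solutions on a circle stay in $[0,1]$. Since $|F_\mu(v)|\le v/2$, they satisfy
\begin{equation}\label{mean}
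e^{-t/2}P_tv_0-\eta t\le Ev_t\le e^{t/2}(P_tv_0+2\eta).
\end{equation}
If $v_0$ vanishes outside $[-\ell,\ell]$, then also $P_tv_0(x)\le2e^{t+\ell-|x|}$.

\subsection{Approximate self-duality}

\begin{lemma}\label{dual}
Let $y,y'$ be independent $[0,1]$-valued solutions of two $(\mu,\eta)$-equations on $[0,T]\times I$, where $y$ is only required to be a solution before a stopping time $\tau$. Let $\Gamma(X)=e^{-X}$ or $\Gamma(X)=1-e^{-X}$. Then
\[
E\big[\Gamma(\lb y_T,y_0'\rb);\ \tau>T\big]\le E\big[\Gamma(\lb y_0,y_T'\rb);\ \tau>0\big]+C\eta T|I|+CZ
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $I$ is a circle and $Z=0$.
\item[(b)] $I$ is an interval of length at least $4$. One of $y,y'$ is a Dirichlet solution whose initial datum vanishes on the set $I_\partial$ of points within distance $1$ of $\partial I$. The number $Z$ is the expected integral of this solution over $[0,T]\times I_\partial$, taken only up to $\tau$ if the solution is $y$.
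\end{enumerate}
\end{lemma}

\begin{proof}
We follow the usual two-parameter argument \cite[Section 4.4]{EK}. Fix $r>0$, use the Dirichlet semigroup in case (b), and put
\[
\Phi(s,t)=E\big[\Gamma(\lb P_ry_s,y_t'\rb);\ \tau>s\big].
\]
It\^o's formula in $t$ gives $\partial_t\Phi=\Phi_2$. Since $\Gamma\ge0$, It\^o's formula in $s$ gives $\partial_s\Phi\le\Phi_1$. Here $\Phi_1,\Phi_2$ are the expectations of the respective generator terms on $\{\tau>s\}$. They are bounded, continuous in $t$ and right continuous in $s$. Summing along the antidiagonal yields
\[
\Phi(T,0)-\Phi(0,T)\le\int_0^T(\Phi_1-\Phi_2)(s,T-s)\,ds .
\]
Let $r\to0$. For the exact coefficients, the reaction and noise terms in $\Phi_1$ converge to the expectation on $\{\tau>s\}$ of
\[
\pm e^{-\lb y,y'\rb}\Big(\mu\lb y,y'\rb-\tfrac12\big\lb y(1-y),\,y'(1-y')\big\rb\Big).
\]
This expression is symmetric in $y$ and $y'$. So the reaction and noise terms contribute at most $C\eta|I|$ to $\Phi_1-\Phi_2$.

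The Laplacian terms cancel, except for a boundary term in case (b). If $v$ denotes the Dirichlet solution, this term is at most $j(v)=\sum_{\partial I}|\partial_xP_rv|$, because the other solution is bounded by $1$. Let $\chi$ be a smooth cut-off supported in $I_\partial$ and equal to $1$ near $\partial I$. Then $\lb\chi,(P_rv)''\rb=\lb\chi'',P_rv\rb-j(v)$. Testing the equation for $v$ against $P_r\chi$ therefore gives $\limsup_{r\to0}E\int j(v_s)\,ds\le CZ+C\eta T$, where the time integral is the one in the definition of $Z$.
\end{proof}

\subsection{Creation of seeds}
For an integer $\ell$ put $\phi_\ell(x)=\min\{\frac12,(\ell-|x|)_+\}$. We say that $v$ has a \emph{seed} at $(t,x)$ if $v_t\ge\phi_\ell(\cdot-x)$. It is important that the next bound is linear in the mass.

\begin{lemma}\label{seed}
For $\ell\ge C$ there is $\vartheta\in[1/C,C\ell]$ with the following property. A Dirichlet solution of a $(\mu,\eta)$-equation on $(-2\ell,2\ell)$ with $\int_0^1v_0=m$ has a seed at $(\vartheta,0)$ with probability at least $e^{-C\ell^2}(m-C\eta)$.
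\end{lemma}

\begin{proof}
\emph{Step 1: reaching a fixed mass.} Let $t_0$ be a small absolute constant. By comparison we may work on $(-2,3)$ and assume that $v_0$ is supported in $[0,1]$. After multiplying $v_0$ by a constant, we may also assume $m\le\sqrt{t_0}/2$. Write $v_t=P_tv_0+A_t+N_t$, where $A_t$ and $N_t$ are the drift and noise convolutions. By \eqref{mean}, for $t\le1$,
\[
|A_t|\le t,\qquad E\|A_t\|_{L^1}\le Ct(m+\eta),\qquad E\|N_t\|_{L^2}^2\le C\sqrt t\,(m+\eta).
\]
Let $t\in[t_0/2,t_0]$. Then $P_tv_0\le\frac14$, so $v_t\le\frac34$ unless $N_t>\frac14$. Hence $v_t(1-v_t)\ge v_t/4-4N_t^2$. With $e_1(x)=\sin(\pi(x+2)/5)$ and $t_0$ small, this gives
\[
E\lb G(v_t)^2,e_1^2\rb\ge m/16-C\eta .
\]
The process $X_t=\lb v_t,e_1\rb\in[0,5]$ has drift at least $-X_t-5\eta$. It\^o's formula for $X^2$ thus yields $EX_{t_0}^2\ge cm-C\eta$, whereas $EX_{t_0}\le C(m+\eta)$. Now
\[
EX_{t_0}^2\le m_0EX_{t_0}+25\,P[X_{t_0}\ge m_0].
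\]
For a small absolute constant $m_0$ we conclude that $P[X_{t_0}\ge m_0]\ge c(m-C\eta)$.

\emph{Step 2: spreading.} Put $m_1=m_0/5\le\frac12$. There are $R_1,S$ such that every Dirichlet solution of $v_t=v_{xx}+v(1-v)$ on $(-R_1,R_1)$, with values in $[0,1]$ and $\int_0^1v_0\ge m_1$, exceeds $\frac34$ on $[-1,2]$ at time $S$. Indeed, $v_1\ge cm_1$ on $[0,1]$, and on the line the solution with such data tends to $1$ locally uniformly \cite{AW}.

Divide space into cells of length $\zeta$, where $1/\zeta$ is a large integer. Consider the Dirichlet solution on the interval of length $2R_1\zeta$ around a cell, up to time $S\zeta^2$. Shift the noise by $\zeta^{-2}G(v)$, and rescale space by $\zeta$ and time by $\zeta^2$. Under the new measure the drift is $v(1-v)+O(\zeta^2+\eta)$ and the noise coefficient is $O(\zeta^{1/2})$. Fix $\zeta$ small and let $\eta\le\zeta$. By Gronwall's lemma the solution stays within $\frac14$ of the deterministic one with probability at least $\frac12$. The Girsanov density has bounded second moment.

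Under the original measure we therefore have the following. If $v$ has average at least $m_1$ on a cell, then with probability at least $c$ we have $v\ge\frac12$ on this cell and its two neighbours a time $S\zeta^2$ later. By Lemma \ref{fkg}, this happens simultaneously for $i$ such cells with probability at least $c^i$. Step 1 provides a first cell in $(-2,3)$. Now iterate $\lceil(\ell+3)/\zeta\rceil$ times.
\end{proof}

\begin{lemma}\label{occ}
Let $v$ be a Dirichlet solution on $(-3L,3L)$ with $L\ge2\ell$. Let $B\subset[-2L,2L]$ be an interval with integer endpoints, let $0\le t_1<t_2$, and assume $\eta L(t_2+\vartheta)\le c$. The probability that $\int_{t_1}^{t_2}\int_Bv\ge M$, but $v$ has no seed in $[t_1,t_2+\vartheta]\times(B\cap\mathbb Z)$, is at most $2\exp(-Me^{-C\ell^2})$.
\end{lemma}

\begin{proof}
Split the unit intervals of $B$ into $4\ell$ residue classes. One class carries at least the fraction $1/4\ell$ of $m_t=\int_Bv_t$. The Dirichlet solutions of Lemma \ref{seed} for the intervals of this class are independent. So, given the past at time $t$, the probability of no seed at time $t+\vartheta$ is at most $\exp(-c_\ell m_t+C\eta L)$, with $c_\ell=e^{-C\ell^2}$. Let $\mathcal N$ be the event that there is no seed in the stated set. Iterating along the times $s_i=t_1+r+i\vartheta\le t_2$ gives $E[1_{\mathcal N}\exp(c_\ell\sum_im_{s_i})]\le2$. Average over $r\in[0,\vartheta)$ and use Jensen's and Markov's inequalities.
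\end{proof}

\subsection{Choice of the death rate}
Let $\tow(0)=1$ and $\tow(k+1)=e^{\tow(k)}$. Fix $q>0$ with $3(672q)^{1/40}\le\frac12$.

\begin{proposition}\label{sparse}
For every $\delta\in(0,\frac12)$ there are $\mu\in[0,\frac12]$ and $\Lambda\le\tow(\lceil C\log(1/\delta)\rceil)$ such that every $(\mu,1/\Lambda)$-equation has the following properties.
\begin{enumerate}
\item[(i)] If $y$ is a $[0,1]$-valued solution in $D(\Lambda)$ before a stopping time $\tau$, then
\[
E\int_{D(4)}y(t,x)1_{\{\tau>t\}}\,dx\,dt\le C\delta .
\]
\item[(ii)] There are integers $\ell,L$ and a time $T$, with $4\ell\le L\le4T$ and $100\max(L,T)\le\Lambda$, for which the following holds. The Dirichlet solution on $(-3L,3L)$ started from $\phi_\ell$ has a seed with integer centre in each of the sets
\[
[T/2,2T]\times[0,2L]\qquad\text{and}\qquad[0,2T]\times[L,2L],
\]
in each case with probability at least $1-q$.
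\end{enumerate}
\end{proposition}

\begin{proof}
Fix $p>0$ with $7p^{1/4}\le q$. Choose $p'>0$ such that
\begin{equation}\label{pp}
\min\big\{1-p^2,\ 1-e^{-(1-p^2/4)m}\big\}\le(1-p')(1-e^{-m})\qquad\text{for all }m\ge0 .
\end{equation}
This is possible because the ratio of the left-hand side to $1-e^{-m}$ is below $1$ on $(0,\infty)$ and has limits below $1$ at both ends.

\emph{Step 1: the parameter.} Let $k$ be the least integer with $(1-p')^k\le\delta/4$. With a large constant $C_0$ define
\[
T_0=\lceil C_0/\delta\rceil,\qquad \ell_j=3T_j,\qquad t_j=\lceil\exp\exp\exp\ell_j\rceil,\qquad T_{j+1}=T_j+t_j .
\]
Put $T_*=T_k$, $\Lambda=\exp(T_*^2)$ and $\eta=1/\Lambda$. Then $\Lambda$ obeys the stated bound. We call a term \emph{negligible} if it is at most $e^{-T_*}$. For times up to $T_*$, this covers all terms involving $\eta$ in \eqref{mean} and Lemma \ref{dual}.

The \emph{reference equation} has coefficients $F_\mu$ and $G_{3\Lambda}$. On the circle of length $2T_*^2$, let $\bar v$ and $\hat v$ be independent solutions of it with $\bar v_0=1$ and $\hat v_0=1_{[0,1]}$. By comparison $\bar v_t$ is stochastically decreasing in $t$. Its mean $\rho(t)$ does not depend on $x$ and is continuous in $\mu$. For $\mu=0$ we have $\rho\equiv1$. For $\mu=\frac12$, Jensen's inequality gives $\rho(t)\le2/t$. We may therefore fix $\mu$ so that $\rho(T_*)=\delta$.

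Let $s(t)=E[1-\exp(-\int_0^1\bar v_t)]$. Then $\rho/2\le s\le\rho$. By Lemma \ref{dual}(a),
\begin{equation}\label{sd}
E\big[1-e^{-\lb\hat v_t,1\rb}\big]\le s(t)+\text{negligible},\qquad t\le T_* .
\end{equation}

\emph{Step 2: proof of (i).} Let $J\subset[-4,4]$ be a unit interval and $|t|\le4$. Apply Lemma \ref{dual}(b) on the time interval $[t-T_*,t]$ and a space interval of length $2T_*^2$ around $J$. For $y'$ take the Dirichlet solution of the reference equation started from $1_J$. The term $Z$ is negligible by \eqref{mean}, and $y'$ is dominated by a translate of $\hat v$. So \eqref{sd} gives $E[1-\exp(-\int_Jy_t);\tau>t]\le2\delta$. This implies (i).

\emph{Step 3: a scale on which seeds survive.} Let $B_j=[-\ell_j+1,\ell_j-1]$ and $Y_j=\int_{B_j}\bar v_{t_j}$. We claim that $Ee^{-Y_j}<p^2$ for some $j<k$.

Suppose that $Ee^{-Y_j}\ge p^2$. By Markov's inequality, $P[Y_j\le\ell_j-1]\le2(1-\rho(t_j))$. Hence $\rho(t_j)\le1-p^2/4$. Jensen's inequality and \eqref{pp} then give
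\[
E\big[1-e^{-\lb\bar v_{t_j},\phi\rb}\big]\le(1-p')\big(1-e^{-\lb\phi,1\rb}\big)\qquad\text{for all }0\le\phi\le1_{B_j}.
\]
By \eqref{mean}, the expected mass of $\hat v_{T_j}$ outside $B_j$ is at most $Ce^{-T_j}$. Apply Lemma \ref{dual}(a) to $\bar v$ on the time interval $[t_j,T_{j+1}]$, and then use \eqref{sd}. We obtain
\[
s(T_{j+1})\le E\big[1-e^{-\lb\bar v_{t_j},\hat v_{T_j}\rb}\big]+\text{negligible}\le(1-p')s(T_j)+p'\delta/8 .
\]
If this held for all $j<k$, we would get $s(T_*)\le3\delta/8$. This contradicts $s(T_*)\ge\delta/2$, and the claim follows.

Fix such a $j$ and put $\ell=\ell_j$. Since $\phi_\ell\ge\frac121_{B_j}$, the Cauchy-Schwarz inequality and monotonicity in $t$ give
\begin{equation}\label{surv}
Ee^{-\lb\phi_\ell,\bar v_t\rb}\le p\qquad\text{for all }t\le t_j .
\end{equation}

\emph{Step 4: localisation.} Choose $M=e^{C\ell^2}$ so large that the bound in Lemma \ref{occ} is at most $p$. Put $L=\lceil C_1M\rceil$ with a large constant $C_1$. Let $v$ be the Dirichlet solution in (ii), and define
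\[
m_t=\int_{-2L}^{2L}v_t,\qquad O_t^\pm=\int_0^t\int_{\pm[L,2L]}v,\qquad\tau=\inf\{t:\ O_t^++O_t^-\ge2M\}.
\]
There is an integer $L'\in(L,2L]$ such that the expected integral of $v$ over $L'-1\le|x|\le L'$, up to time $\tau$, is at most $2M/L$. Let $v'\le v$ be the Dirichlet solution on $(-L',L')$ started from $\phi_\ell$. Apply Lemma \ref{dual}(b) to $v'$ and an independent copy of $\bar v$. With \eqref{surv} this gives
\[
E[e^{-m_t};\tau>t]\le p+CM/L+\text{negligible}\le2p .
\]
Hence
\begin{equation}\label{alive}
P[m_t\le1,\ \tau>t]\le6p\qquad\text{for all }t\le t_j .
\end{equation}

Let $T=\inf\{t:P[\tau>t]\le\sqrt p\}$. By \eqref{mean}, $E[O^+_{L/4}+O^-_{L/4}]\le1$, so $T\ge L/4$. To bound $T$ from above, note that \eqref{alive} gives $P[m_t>1,\tau>t]\ge p$ for $t<T\wedge t_j$. On this event, the lower bound in \eqref{mean} shows that the conditional expectation of $\int_{L\le|x|\le2L}v_{t+1}$ is at least $e^{-CL^2}$. Integrating in $t$ yields
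\[
pe^{-CL^2}(T\wedge t_j)\le E[O^+_{\tau+1}+O^-_{\tau+1}]\le2M+2L .
\]
Thus $T\le e^{CL^2}<t_j$. By the definition of $T$ we have $P[\tau>T]\le\sqrt p\le P[\tau\ge T]$.

\emph{Step 5: proof of (ii).} Let $U^\pm=\int_{T/2}^T\int_{\pm[0,2L]}v$. We have $2M\le T/4$. So on $\{U^++U^-<2M\}$ the set of $t\in[T/2,T)$ with $m_t\le1$ has measure at least $T/4$. By \eqref{alive} and Markov's inequality,
\[
P[U^++U^-<2M,\ \tau\ge T]\le12p .
\]
Both events are decreasing, so Lemma \ref{fkg} gives $P[U^++U^-<2M]\le12\sqrt p$. A second application of that lemma, together with reflection symmetry, gives
\[
P[U^+<M]^2\le12\sqrt p,\qquad P[O_T^+<M]^2\le P[\tau>T]\le\sqrt p .
\]
Since $\vartheta\le T$, Lemma \ref{occ} completes the proof.
\end{proof}

\subsection{Propagation along tubes}\label{tubes}
Fix an equation as in Proposition \ref{sparse}, and put $\Delta=4L$ and $\Theta=4T$. A \emph{move} to the right from a seed at $(t,x)$ uses two Dirichlet solutions on intervals of length $6L$. The first starts from this seed and runs until it has a seed in the first set in (ii), translated by $(t,x)$. The second starts from the new seed and runs until it has a seed in the correspondingly translated second set. With probability at least $1-2q$ the move ends in a seed at a point $(t',x')$ with
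\[
\Delta/4\le x'-x\le\Delta,\qquad\Theta/8\le t'-t\le\Theta .
\]
It only uses the noise within distance $2\Delta$ of $x$. Moves to the left are defined by reflection.

Let $r,k_*\ge1$, and let $\gamma_0=0,\gamma_1,\dots,\gamma_{k_*}$ be integers with $|\gamma_{k+1}-\gamma_k|\le1$. A \emph{site} is a pair $(j,k)$ with $|j|\le r$ and $0\le k\le k_*$. It has centre $c_{j,k}=(2j+\gamma_k)\Delta$ and cell
\[
[14k\Theta,(14k+1)\Theta]\times[c_{j,k}-\Delta,c_{j,k}+\Delta].
\]
Every site of generation $k=0$ is given a seed at $(0,c_{j,0})$. A site with $k<k_*$ that has received a seed uses its earliest one. For each site $(j',k+1)$ with $|j'-j|\le1$, it makes successive moves towards $c_{j',k+1}$ until the time is at least $14(k+1)\Theta$.

At least $13$ and at most $112$ moves are needed. After $12$ moves the position is within $\Delta$ of $c_{j',k+1}$, and it stays so. Hence, if all moves succeed, a seed is delivered to the cell of $(j',k+1)$. All solutions involved are used only in
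\begin{equation}\label{tube}
[14k\Theta,(14k+15)\Theta]\times[c_{j,k}-6\Delta,c_{j,k}+6\Delta].
\end{equation}
Every delivered seed is thus the end of a \emph{chain} of Dirichlet solutions. The first one starts in generation $0$, and each later one starts from a seed of its predecessor.

\begin{lemma}\label{perc}
With probability at least $1-(k_*+1)2^{-r}$, some site of generation $k_*$ receives a seed.
\end{lemma}

\begin{proof}
Call a site \emph{closed} if it receives a seed and one of its moves fails. Given the past at time $14k\Theta$, the site $(j,k)$ is closed with probability at most $672q$. Under this conditioning, the event depends only on the noise within $9\Delta$ of $c_{j,k}$; this region accounts for the moves of its parents. The event is determined by time $(14k+15)\Theta$. Split the sites according to $k$ modulo $2$ and $j$ modulo $10$. Conditioning successively within one class shows that any $i$ given sites are all closed with probability at most $(672q)^{i/20}$.

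We now use the Lipschitz percolation argument of \cite{DD}. Consider paths that start in the column $j=-r-1$. They may step from $(j,k)$ to $(j+1,k)$ if the latter site is closed, and they may always step to $(j-1,k\pm1)$. A self-avoiding path of length $i$ that reaches the column $r$ has $i>2r$ and contains at least $i/2$ closed sites. The probability that there is such a path is at most
\[
(k_*+1)\sum_{i>2r}3^i(672q)^{i/40}\le(k_*+1)2^{-r}.
\]
Suppose that there is none. Let $J(k)-1$ be the largest column that can be reached in generation $k$. Then $|J(k)|\le r$, the site $(J(k),k)$ is not closed, and $|J(k+1)-J(k)|\le1$. By induction on $k$, all these sites receive seeds.
\end{proof}

\section{Multiscale Analysis}\label{s4}

\begin{theorem}\label{thm}
Assume {\rm({\bf A1})}, and let $R\ge2$ and $\alpha>0$. There are globally Lipschitz functions $\ff:\R\to\R$ and $\gf:\R\to[0,\infty)$, with $\ff=f$ and $\gf=0$ on $[-R,R]$, and a number $\eps_0>0$ such that the following holds.
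\begin{enumerate}
\item[(i)] For every $\eps>0$ and $h\in\R$, equation \eqref{main} has two solutions $u^0,u^1$ on $\R^2$ that are stationary in $t$ and $x$ and almost surely of polynomial growth. The laws of $u^0(0,\cdot)$ and $u^1(0,\cdot)$ are mutually singular invariant measures of \eqref{main} on $C_{\rm tem}$.
\item[(ii)] If $\eps+|h|\le\eps_0$, then $P[\,|u^i(t,x)-i|\le\alpha\,]\ge1-\alpha$ for $i=0,1$ and all $(t,x)$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the coefficients}
Let $\mu_n,\Lambda_n$ be given by Proposition \ref{sparse} for $\delta=n^{-34}$, and put
\[
\lambda_n=\tow(n),\qquad K_n=\lambda_n^{30}.
\]
We only use levels $n\ge n_0$, where $n_0$ is large in terms of $f,R,\alpha$. The quantitative bound in Proposition \ref{sparse} gives
\begin{equation}\label{slack}
\Lambda_n\le\lambda_{n-1}=\log\lambda_n .
\end{equation}
When $n$ is fixed we write $\lambda=\lambda_n$ and $K=K_n$. Define
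\[
\varphi_n(Kv)=K\lambda^{-2}\Big(F_{\mu_n}(v)-\lambda^{1/2}\min(v,2/\lambda)\Big),\qquad0\le v\le1 .
\]
Then $|\varphi_n|\le K$, and
\begin{equation}\label{phi}
-2\lambda^{-3/2}u\le\varphi_n(u)\le-\tfrac13\lambda^{-3/2}u\ \text{ on }[0,4K/\lambda],\qquad\varphi_n\le-\lambda^{27}\ \text{ on }[K-K/\lambda,K].
\end{equation}
Put $\ff=f$ on $[-R,R]$ and, by convention, $K_{n_0-1}=R$. For $n\ge n_0$ let
\[
\ff(u)=\begin{cases}\min\{\ff(K_{n-1}),\varphi_n(u)\},&K_{n-1}\le u\le\lambda_n^2,\\ \varphi_n(u),&\lambda_n^2\le u\le K_n .\end{cases}
\]
On the negative axis, apply the same rule to $-\ff(-u)$. By \eqref{phi} the pieces fit together continuously. Finally let
\[
\gf(u)=\sum_{n\ge n_0}K_n\lambda_n^{-1/2}G_{\lambda_n}(|u|/K_n),
\]
where $G_\lambda$ is extended by zero. The $n$-th term is supported in $K/\lambda\le|u|\le K-K/\lambda$. Outside $[-R,R]$, both $\ff$ and $\gf$ have Lipschitz constant at most $1$.

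Fix $\eps$ and $h$, and let $n\ge n_1=\max(n_0,\lceil\eps+|h|\rceil)$. Consider the change of variables
\begin{equation}\label{scale}
y(t,x)=K^{-1}\big(u(\lambda^2t,\lambda x)+3\lambda^3\big).
\end{equation}
It turns \eqref{main} into an equation with coefficients
\[
F(y)=\lambda^2K^{-1}(\ff(u)+h),\qquad G(y)=\lambda^{1/2}K^{-1}(\eps+\gf(u)).
\]
We keep these coefficients for $u$ in
\[
I_n=\big[-2\lambda^3,\ K-K/(2\lambda)\big],
\]
which corresponds to a subinterval of $(0,1)$. We extend them affinely to $[0,1]$, with $F(0)=G(0)=G(1)=0$ and with $F$ constant above that subinterval. On $|u|\le2\lambda^3$ we have $|\ff|\le4\lambda^{3/2}$ and $\gf\le K_{n-1}$. The result is therefore a $(\mu_n,4\lambda^{-1/2})$-equation, which we call the \emph{$n$-th equation}. By \eqref{slack}, Proposition \ref{sparse} applies to it.

\subsection{Finite volume approximation}
For $N>n_1$ let $u$ solve \eqref{main} on the circle of length $4\lambda_{N+1}^5$. It starts from the constant $K_N/2$ at a time $s_N$ that is independent of $W$ and uniform on $[-\lambda_{N+1}^5,-\lambda_{N+1}^5/2]$. Put $x_N=0$. Going downwards in $n$, we shall define stopping times $s_n$ and points $x_n$ known at time $s_n$. Either $s_n=\infty$, or
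\[
-\lambda_{n+1}^5\le s_n\le-\lambda_{n+1}^5/2\qquad\text{and}\qquad|x_n|\le\lambda_{n+1}^4 .
\]
For $n_1\le n\le N$ define the events
\begin{align*}
\mathcal Z_n&=\big\{|z|\le\lambda_n\text{ on }D(\lambda_{n+1}^8)\big\},\\
\mathcal L_n&=\big\{s_n<\infty,\ \ u(s_n,x)\ge K_n/2\text{ for }|x-x_n|\le\lambda_n^4,\ \ u\ge-2\lambda_n^3\text{ on }D(\lambda_{n+1}^5)\cap\{t\ge s_n\}\big\},\\
\mathcal U_n&=\big\{u\le K_n-K_n/(2\lambda_n)\text{ on }D(\lambda_{n+1}^{1/2})\big\}.
\end{align*}
Since $\lambda_{n+1}=e^{\lambda_n}$ and $\eps+|h|\le n$, estimate \eqref{ou} gives $P[\mathcal Z_n^c]\le n^{-2}$.

By \eqref{phi}, Lemma \ref{bar}(a) applies with $H=\lambda$ at the two levels
\begin{equation}\label{levels}
A=\lambda^3\qquad\text{and}\qquad A=K-3K/(4\lambda).
\end{equation}
It also applies to $-u$ at these levels. Take $n=N$ and use the lemma on the whole circle, where the parabolic boundary is the initial slice. Applied to $u$ at the second level and to $-u$ at the first, it gives
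\begin{equation}\label{top}
\mathcal Z_N\subset\mathcal L_N\cap\mathcal U_N .
\end{equation}

\subsection{Enclosure of droplets}

\begin{proposition}\label{encl}
Let $n_1\le n\le N$. There are $s_{n-1},x_{n-1}$ as above and an event $\mathcal E_n$, with $P[s_n<\infty,\ \mathcal E_n^c]\le n^{-2}$, such that the following holds on $\mathcal L_n\cap\mathcal Z_n\cap\mathcal E_n$.
\begin{enumerate}
\item[(a)] $s_{n-1}<\infty$, and $u(s_{n-1},x)\ge K/4$ for $|x-x_{n-1}|\le\lambda$.
\item[(b)] Suppose that $|z|\le H$ on $D(\lambda^8)$, that $A+H\le\lambda^2$, and that $\gf=0$ and $\ff>H$ on $[A-3H,A+H]$. Then $u>A-2H$ on $D(\lambda^5)$.
\end{enumerate}
In particular, $\mathcal L_n\cap\mathcal Z_n\cap\mathcal E_n\cap\mathcal Z_{n-1}\subset\mathcal L_{n-1}$ for $n>n_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: three tubes.} Suppose that $s_n<\infty$. Define three piecewise linear paths $\beta_+,\beta_-,\beta_0$ starting at $(s_n,x_n)$. The path $\beta_\pm$ reaches $\mp2\lambda^5$ at time $-2\lambda^8$ and stays there until time $-\lambda^8/2$. It then moves to $\pm2\lambda^5$, arrives at time $-2\lambda^5$, and stays there. The path $\beta_0$ reaches $0$ at time $-2\lambda^8$ and stays there. All speeds are at most $\lambda^{-2}$.

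For each path, run the construction of Section \ref{tubes} for the $n$-th equation. Use the noise $W$, the scaling \eqref{scale}, the origin $(s_n,x_n)$ and $r=\lceil\lambda^2\rceil$. In the original units, a generation lasts at most $\lambda^2\log\lambda$ by \eqref{slack}, and a unit change of $\gamma_k$ is a displacement by at least $\lambda$. So we can choose $(\gamma_k)$ such that all rectangles \eqref{tube} stay within distance $\lambda^4$ of the path. The seeds of generation $0$ are then supported within $\lambda^4$ of $x_n$.

For $\beta_\pm$, stop at the first generation that begins after time $\lambda^5$. For $\beta_0$, stop at a generation whose cells lie in the time interval $[-\lambda^5,-\lambda^5/2]$. Let $(s_{n-1},x_{n-1})$ be the earliest seed of that generation, and put $s_{n-1}=\infty$ if there is none or if $s_n=\infty$. Let $\mathcal E_n$ be the event that all three constructions reach their last generation. By Lemma \ref{perc}, it fails with conditional probability at most $C\lambda_{n+1}^52^{-\lambda^2}\le n^{-2}$.

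\emph{Step 2: $u$ dominates the chains.} Work on $\mathcal L_n\cap\mathcal Z_n\cap\mathcal E_n$. Let $\underline u$ be one of the Dirichlet solutions of a chain, written in the original units. Its lateral boundary value is $-3\lambda^3$ and its initial values are at most $K/2$. By Lemma \ref{bar}(a) at the second level in \eqref{levels}, it never exceeds the upper end of $I_n$. On $\mathcal L_n$, the solution $u$ never falls below the lower end of $I_n$.

Hence $u$ and $\underline u$ solve one and the same equation. It has the coefficients of the $n$-th equation below the upper end of $I_n$, and those of \eqref{main} above it. Apply the comparison principle up to the first time at which one of the two bounds fails. Induction along the chain shows that $u\ge\underline u$ for every member of the chain. This proves (a).

\emph{Step 3: positive curves.} Apply Lemma \ref{bar}(a) to $\underline u$ at the level $A=\lambda^3$. The centre of its final seed is joined to the parabolic boundary by a curve on which $\underline u>\lambda^2$. This curve cannot end on the lateral boundary, so it ends at the initial time. Since $\phi_\ell$ is unimodal, it can be continued along the initial slice to the centre of the initial seed. Concatenating these curves gives, for each sign, a curve in the tube around $\beta_\pm$ on which $u>\lambda^2$.

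Let $Q=[-\lambda^8,\lambda^5]\times[-3\lambda^5,3\lambda^5]$. The two curves contain arcs $\mathcal C_\pm$ that cross $Q$ from bottom to top. The arc $\mathcal C_\pm$ starts near $\mp2\lambda^5$, ends near $\pm2\lambda^5$, and avoids $D(\lambda^5)$. Consider a curve in $Q$ that starts on the top side of $D(\lambda^5)$. By planarity, it meets $\mathcal C_+$ if it ends on the right side of $Q$, or on the bottom to the right of $\mathcal C_+$. The mirror statement holds for $\mathcal C_-$. These two parts of $\partial Q$ cover the parabolic boundary.

\emph{Step 4: proof of (b).} Suppose that $u\le A-2H$ at a point of $D(\lambda^5)$. By Lemma \ref{bar}(a) for $-u$, this point is joined to the parabolic boundary of $Q$ by a curve on which $u<A+H\le\lambda^2$. Join the point also to the top of $D(\lambda^5)$ by a segment parallel to the time axis. Neither the curve nor the segment meets $\mathcal C_+\cup\mathcal C_-$. This contradicts Step 3.

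The last assertion follows from (a), and from (b) with $A=-\lambda_{n-1}^3$ and $H=\lambda_{n-1}$.
\end{proof}

\subsection{Local absence of the high levels}

\begin{proposition}\label{abs}
Let $n_1\le n\le N$, and let $\mathcal V_n$ be the event that $u\le K/(2\lambda)$ on $[-\lambda^2,\lambda^2]\times[-\lambda,\lambda]$. Then
\[
P[\mathcal L_n\cap\mathcal U_n\cap\mathcal V_n^c]\le Cn^{-2}.
\]
Moreover, $\mathcal V_n\cap\mathcal Z_{n-1}\subset\mathcal U_{n-1}$ for $n>n_1$.
\end{proposition}

\begin{proof}
We work with $y$ from \eqref{scale} on $D(\Lambda_n)$. Let $\tau$ be the first time at which $u$ leaves $I_n$ somewhere in this square. Before $\tau$, the field $y$ solves the $n$-th equation. On $\mathcal L_n\cap\mathcal U_n$ we have $\tau=\infty$.

\emph{Step 1.} By Lemma \ref{hol} and Proposition \ref{sparse}(i), the following holds on $\{\tau=\infty\}$, outside an event of probability $Cn^{-2}$:
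\begin{equation}\label{good}
\|y\|_{C^{1/8}(D(3))}\le n^2,\qquad\|y\|_{L^1(D(3))}\le cn^{-32}.
\end{equation}
For small $c$, inequality \eqref{interp} then gives $y\le\frac14$ on $D(3)$.

\emph{Step 2: a test function.} We construct a smooth $\psi$ with compact support in the interior of $D(3)$ such that $0\le\psi\le\lambda^{21}$, $\psi\ge\lambda^{20}$ on $D(1)$, and
\begin{equation}\label{test}
\psi_t+\psi_{xx}+\psi\le C+\tfrac14\min(\psi^2,\lambda^{1/2}\psi).
\end{equation}
Let $\theta=20\log\lambda$ and $\omega(r)=\theta^{-1}\log(1+e^{\theta(1/2-r)})$ for $0\le r\le1$. Then $\omega\le1$, $\omega''\ge0$ and $|\omega'|\le\min(1,\theta\omega)$. Hence $\Psi=C_2\omega^{-2}$ is increasing, $\Psi(0)\le4C_2$, and
\[
\Psi+|\Psi'|+\max(\Psi'',0)\le C\min(\Psi^2/C_2,\ \theta^2\Psi).
\]
Put $\psi=\Psi(\chi)-\Psi(0)$, where $\chi$ is a fixed cut-off equal to $1$ on $D(1)$. For a large constant $C_2$, inequality \eqref{test} follows by distinguishing whether or not $\psi\le4C_2$. The other bounds hold because $\Psi(1)\sim C_2\theta^2\lambda^{20}$.

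\emph{Step 3: extinction.} Let $X_t=\lb y_t,\psi_t\rb$. The drift of $1-e^{-X_t}$ is $e^{-X_t}\int\mathcal I\,dx$, where
\[
\mathcal I=y(\psi_t+\psi_{xx})+F(y)\psi-\tfrac12G(y)^2\psi^2 .
\]
For $4/\lambda\le y\le\frac14$ we have $G(y)^2\ge y/2$ and $F(y)\le y$. For $y\le4/\lambda$ and $u\in I_n$, estimate \eqref{phi} gives $F(y)\le-\lambda^{1/2}y/4+\lambda^{-26}$. In both cases \eqref{test} yields $\mathcal I\le Cy+\lambda^{-5}$.

Start at time $-3$, where $X=0$. Stop at time $3$, or earlier at $\tau$, when $y$ exceeds $\frac14$ in $[-3,3]$, or when $X$ reaches $1$. By optional stopping and Proposition \ref{sparse}(i), the probability that $X=1$ at the stopping time is at most $C(n^{-34}+\lambda^{-5})$.

So on $\{\tau=\infty\}$, outside an event of probability $Cn^{-2}$, we have both \eqref{good} and $\|y\|_{L^1(D(1))}\le2\lambda^{-20}$. Now \eqref{interp} gives
\[
\sup_{D(1)}y\le C\lambda^{-20/17}n^{32/17}\le1/(2\lambda).
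\]
This implies $\mathcal V_n$.

\emph{Step 4: descent to the next level.} On the interval $[K_{n-1}-K_{n-1}/\lambda_{n-1},\ K/\lambda]$ we have $\gf=0$. By \eqref{phi} and the definition of $\ff$, we also have $\ff(u)\le-\max(\lambda_{n-1}^{27},\frac13\lambda^{-3/2}u)$ there. Apply Lemma \ref{bar}(b) with
\begin{equation}\label{par}
T=\lambda^2,\qquad X=\lambda,\qquad\kappa=\lambda^{-3/2}/6,\qquad M=K/(2\lambda),
\end{equation}
and with $H=\lambda_{n-1}$ and $A=K_{n-1}-3K_{n-1}/(4\lambda_{n-1})$. On $D(\lambda^{1/2})$ it gives $u\le A+H+3K\exp(-\lambda^{1/4}/5)$. This implies $\mathcal U_{n-1}$.
\end{proof}

\subsection{The two phases}

\begin{proof}[Proof of Theorem \ref{thm}]
Start from \eqref{top} and apply Propositions \ref{encl} and \ref{abs} downwards in $n$. For $n_1\le n\le N$ we obtain
\begin{equation}\label{all}
P\Big[\bigcap_{m=n}^N\big(\mathcal L_m\cap\mathcal U_m\cap\mathcal Z_m\cap\mathcal E_m\cap\mathcal V_m\big)\Big]\ge1-C/n .
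\end{equation}
On this event $u$ belongs, for $n\le m\le N$, to the closed subset
\[
\mathcal A_m=\Big\{-2\lambda_m^3\le u\le K_m\text{ on }D(\lambda_{m+1}^{1/2}),\quad\max_{D(\lambda_m^5)}u\ge K_m/4\Big\}
\]
of $C(\R^2)$. Here $u$ is extended periodically in space, and by a constant before time $s_N$.

By \eqref{all} and Lemma \ref{hol}, the laws of $u$ are tight as $N\to\infty$. Let $u^1$ be a subsequential limit. Its law is invariant under spatial shifts. It is also invariant under time shifts, because $s_N$ is uniform on an interval whose length tends to infinity. The local martingale problem associated with \eqref{main} passes to the limit, since the coefficients are continuous. As $\eps+\gf>0$, it follows that $u^1$ solves \eqref{main} for some white noise.

The sets $\mathcal A_m$ are closed, so
\begin{equation}\label{lim}
P[u^1\in\mathcal A_m\text{ for all }m\ge n]\ge1-C/n .
\end{equation}
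Thus almost surely $|u^1|\le\lambda_m^{30}$ on $D(\lambda_{m+1}^{1/2})$ for all large $m$. Consequently $|u^1(t,x)|\le(|t|+|x|)^{60}$ outside a bounded set. So $u^1$ has continuous paths in $C_{\rm tem}$, and the law of $u^1(0,\cdot)$ is an invariant measure.

The reflection $u\mapsto-u$ leads to an equation of exactly the same construction. Its stable states are $-1$ and $0$, and its field is $-h$. Applying the above to it and reflecting back gives a stationary solution $u^0$ such that $-u^0$ satisfies \eqref{lim}. The sets $\mathcal A_m$ and $-\mathcal A_m$ are disjoint, and by stationarity they may be shifted to positive times. Hence the laws of the two processes on $t\ge0$ have total variation distance at least $1-2C/m$ for every large $m$. By the Markov property the same holds for the initial laws. These are therefore mutually singular, which proves (i).

For (ii) we may assume $\alpha<\min(a,1-a)$ and $\eps+|h|\le1$, so that $n_1=n_0$. Let $c_\alpha>0$ be the minimum of $|f|$ over
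\[
[-R,-\alpha/4]\cup[\alpha/4,\alpha]\cup[1-\alpha,1-\alpha/4]\cup[1+\alpha/4,R].
\]
Put $H=\min(\alpha/12,c_\alpha/6)$ and $\lambda=\lambda_{n_0}$. We take $n_0$ so large that the event in \eqref{all} for $n=n_0$ has probability at least $1-\alpha/2$. By \eqref{ou} we can then choose $\eps_0\le1$ so that $|z|\le H$ on $D(\lambda^8)$ with probability at least $1-\alpha/2$. Work on the intersection of these two events.

Proposition \ref{encl}(b) with $A=1-\alpha/2$ gives $u(0,0)\ge1-\alpha$. For large $n_0$ we have
\[
\ff(u)\le-\max\big(c_\alpha,\tfrac13\lambda^{-3/2}u\big)\qquad\text{on }[1+\alpha/4,\ K_{n_0}/\lambda].
\]
So Lemma \ref{bar}(b), with the parameters \eqref{par} and $A=1+\alpha/2$, gives $u(0,0)\le1+\alpha$. These bounds pass to $u^1$, and they hold at every point by stationarity. The same argument for the reflected equation, whose upper stable state is $0$, gives the claim for $u^0$.
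\end{proof}

\end{document}
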